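# All scaling limits of Crump–Mode–Jagers processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for the convergence of rescaled Crump–Mode–Jagers (CMJ) birth processes and classify all limits by a Lévy–Khintchine formula. Reproduction and lifetimes are arbitrary. The only assumption is an upper bound on the Malthusian parameter, which is automatic for critical and subcritical processes. We then prove pathwise convergence of the population size in the Markovian regime, for general life histories and without extra moments. For Poissonian reproduction with infinite-variance lifetimes, we find the exact condition on litter sizes for pathwise convergence. Finite variance is not sufficient.

## 1. Previous results and what is new

For Galton–Watson processes the scaling problem is solved. The limits are the continuous-state branching (CB) processes (Lamperti 1967), or CBI processes when there is immigration (Kawazu–Watanabe 1971). Convergence is equivalent to convergence of the associated random walks (Grimvall 1974).

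The source paper [X] (W. Xu, arXiv:1809.05931) seeks the corresponding theory for CMJ processes. The best results I know give sufficient conditions in particular regimes.

- **General reproduction.** Sagitov (1994, 1995) and Kaj–Sagitov (1998) obtained CB and measure-branching limits for finite-dimensional distributions. Schertzer–Simatos (2018) treated height and contour processes.
- **Paths, light tails.** Lambert–Simatos–Zwart (2013) treated binary Poissonian reproduction. The paper [X] added litters and immigration, assuming more than two lifetime moments. Its Condition 4.3(1) forces both jump measures of the limit to vanish. Xu (Ann. Appl. Probab. 2024) extended the diffusion approximation to random birth-rate functions.
- **Heavy tails.** For binary Poissonian reproduction, Lambert–Simatos (2015) proved finite-dimensional convergence to Lévy local times, and tightness for a Pareto lifetime law. Xu (a second 2024 paper in Ann. Appl. Probab.) found a stochastic Volterra equation for the stable limit.
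- **Hawkes processes.** Here reproduction is a Poisson process with deterministic intensity. The limits were developed by Jaisson–Rosenbaum (2015, 2016), Abi Jaber (2021) and Horst–Xu–Zhang (2023). A 2024 preprint of Xu allows kernels given by general Bernstein functions.

This paper proves three results.

- **Theorem A** is the Lamperti–Grimvall theorem for general CMJ processes.
- **Theorem B** is the pathwise limit theorem sought in [X], for arbitrary life histories and with jumps.
- **Theorem C** settles tightness for all regularly varying lifetime laws of index between 1 and 2, with a necessary and sufficient condition on litters.

Attributions and the claim of novelty rest on my recollection of the literature.

Several ideas are borrowed. The form of the limiting equation is familiar from non-local branching superprocesses (Dynkin; Dawson–Gorostiza–Li). Section 4 uses the "coming generation" of Jagers and Nerman, and Feller's Choquet–Deny proof of the renewal theorem. Section 5 uses the Volterra representation and Fourier method of [X].

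## 2. Results

### The model

In the $n$-th population, individuals carry independent copies of a life history $(\xi_n,L_n)$. Here $\xi_n$ is a locally finite point measure on $(0,\infty)$, giving the ages at childbearing, and $L_n$ is the lifetime. Multiple points are allowed, and the joint law is arbitrary. Any rescaling of time is included in this law.

Write $\mu_n=E\xi_n$ and $e_\lambda(a)=e^{-\lambda a}$. The standing assumption is

$$\mu_n(e_\beta)\le 1\quad\text{for some }\beta\ge0\text{ and all large }n.\tag{M}$$

For critical and subcritical processes it holds with $\beta=0$.

Founders, meaning ancestors and immigrants, are born at the atoms of a locally finite point measure $nI_n$ on $[0,\infty)$, independent of the life histories. Let $N_n\to\infty$ be any normalisation, and put $\gamma_n=N_n/n$. If individual $i$ is born at time $\sigma_i$, set

$$B_n=\frac1{N_n}\sum_i\delta_{\sigma_i},\qquad Z_n(t)=\#\{i:\sigma_i\le t<\sigma_i+L_i\}.$$

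We write $B_n^\circ,Z_n^\circ$ when $I_n=\delta_0$, that is, for $n$ newborn ancestors.

We use three spaces:

- $\mathcal M$ is the space of Radon measures on $[0,\infty)$, with the vague topology.
- $\mathcal D$ consists of the restrictions to $[0,\infty)$ of nonnegative functions in $C_c^\infty(\mathbb R)$.
- $\mathcal C$ consists of the continuous $f:\mathbb R\to[0,\infty)$ vanishing on $(-\infty,0]$. We write $f^t(a)=f(t-a)$ for $a\ge0$.

For $g\in\mathcal D$ put

$$\Delta_n(g)=\frac{\xi_n(g)-g(0)}n,\qquad \Psi_n(g)=N_nE\big[e^{-\Delta_n(g)}-1\big].$$

Let $S_n(g)$ be the sum of $\lfloor N_n\rfloor$ independent copies of $\Delta_n(g)$.

### The classification

A **mechanism** is a functional on $\mathcal D$ of the form

$$\begin{aligned}\Psi(g)={}&qg(0)-d\big(g'(0)+\beta g(0)\big)+cg(0)^2+\Pi_0\big(g(0)e_\beta-g\big)\\&+\int\big(e^{-\eta(g)}-1+g(0)\eta(e_\beta)\big)\,\mathcal N(d\eta).\end{aligned}\tag{1}$$

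Here $q,d,c\ge0$, $\Pi_0$ is a measure on $(0,\infty)$, and $\mathcal N$ is a measure on $\mathcal M\setminus\{0\}$. With $\Pi=\Pi_0+\int\eta|_{(0,\infty)}\,\mathcal N(d\eta)$, we require

$$\int(1\wedge a)e^{-\beta a}\,\Pi(da)<\infty,\qquad\int\big(\eta[0,1]\wedge\eta[0,1]^2\big)\,\mathcal N(d\eta)<\infty .$$

Let $G(x)=e^{-x}-1+x$. Then $\Psi=A+R$, where

$$A(g)=qg(0)-d\big(g'(0)+\beta g(0)\big)+\Pi\big(g(0)e_\beta-g\big),\qquad R(g)=cg(0)^2+\int G(\eta(g))\,\mathcal N(d\eta).$$

The linear part $A(g)=\lim_{\theta\downarrow0}\Psi(\theta g)/\theta$ is a distribution supported in $[0,\infty)$. The functional $R$ is defined for all continuous compactly supported $g\ge0$.

For $f,v\in\mathcal C$, consider the equation

$$A*v(t)+R(v^t)=f(t)\tag{2}$$

in the sense of distributions on $\mathbb R$. For smooth $v$ it reads $\Psi(v^t)=f(t)$.

**Theorem A.** *Assume (M).*

1. *The following are equivalent:*
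   - *(i) $B_n^\circ$ converges in law in $\mathcal M$ to a limit $B^\circ$ that is not a.s. zero.*
   - *(ii) $S_n(g)$ converges in law for every $g\in\mathcal D$, and not all the limits are zero.*
   - *(iii) $\Psi_n(g)$ has a finite limit $\Psi(g)$ for every $g\in\mathcal D$, and $\Psi\not\equiv0$.*
2. *In that case $\Psi$ is a mechanism, and (2) has a unique solution $v\in\mathcal C$ for each $f\in\mathcal C$. If $I_n\Rightarrow I$ in $\mathcal M$, then $B_n\Rightarrow B$, where*
$$Ee^{-B(f^t)}=Ee^{-I(v^t)}.\tag{3}$$
3. *Every nonzero mechanism occurs. Different mechanisms give different laws of $B^\circ$.*
4. *For every sequence of life-history laws satisfying (M), one can choose $N_n$ so that (i) holds along a subsequence.*
5. *Let $z_n\to\infty$. In the setting of part 2, if $\chi_n(dt):=N_nz_n^{-1}P(L_n>t)\,dt\to\chi$ in $\mathcal M$, then $z_n^{-1}Z_n(t)\,dt\Rightarrow\chi*B$. Conversely, under (M) alone, every limit in law of $z_n^{-1}Z_n^\circ(t)\,dt$ has the form $\chi*B^\circ$ for some deterministic $\chi$ and some nonzero mechanism.*

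The known limits are special cases. The mechanism $\psi(g(0))-g'(0)$ gives the occupation measure of a CB process. When $\mathcal N=0$, equation (2) is the Riccati–Volterra equation of the Hawkes limits. The Lévy local times correspond to $\mathcal N$ carried by Lebesgue measures on intervals $[0,y]$. In general, $\mathcal N$ describes rare individuals whose macroscopic offspring has an arbitrary age profile $\eta$.

### Paths in the Markovian regime

Let $K_n=\xi_n(0,\infty)$ and $m_n=EK_n$. Suppose $\gamma_n\to\infty$ and, as in [X], $\gamma_n=O(n)$. Assume:

- **(B1)** $\gamma_n(m_n-1)$ is bounded, and $N_n\big(E(1-\theta/n)^{K_n}-1+\theta/n\big)\to\psi(\theta)\in\mathbb R$ for every $\theta\ge0$.
- **(B2)** The images $\tilde\mu_n$ of $\mu_n$ under $a\mapsto\gamma_na$ converge weakly, together with their first moments, to a nonlattice probability $\mu$ of mean $\bar a\in(0,\infty)$.
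- **(B3)** The variables $\gamma_nL_n$ are uniformly integrable, and their means converge to $\ell$.
- **(B4)** $I_n\Rightarrow I$, where $t\mapsto I[0,t]$ is a subordinator started from $x\ge0$.

Let $X$ be the CBI process with branching mechanism $\psi/\bar a$, immigration given by this subordinator, and $X_0=x$. Put $X_t=0$ for $t<0$.

**Theorem B.** *Every subsequence has a further subsequence along which $Z_n$ and $X$ can be coupled so that, almost surely,*

$$Z_n(t_n)/n\to(\ell/\bar a)X_t\quad\text{whenever }t_n\to t\text{ and }X_{t-}=X_t .$$

*In particular, finite-dimensional distributions converge on $(0,\infty)$. If $X$ is a diffusion, convergence in law holds for the locally uniform topology on $(0,\infty)$, and on $[0,\infty)$ when $x=0$.*

For one fixed critical nonlattice life history and $\gamma_n=n$, conditions (B1)–(B3) ask only that the offspring variance, the mean age at childbearing and the mean lifetime be finite. These are exactly the three constants appearing in the limit.

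Jump times cannot be included in general. A batch of $nz$ immigrants with positive lifetimes raises $Z_n/n$ by $z$, whereas the limit jumps by $\ell z/\bar a$. The same initial layer occurs at time zero, where [X] removes it by a special choice of ancestors.

### Paths with infinite-variance lifetimes

Consider the model of [X], in unscaled time. The lifetime $L>0$ has mean 1, and $\bar\Lambda(t)=P(L>t)$ is regularly varying with index $-1-\alpha$, where $0<\alpha<1$. Put

$$\mu(dt)=\bar\Lambda(t)\,dt,\qquad w(t)=1/\mu(t,\infty),\qquad\gamma_n=w(n).$$

Living individuals produce litters at rate $\lambda_n=m_n/E\kappa$. Litter sizes are independent copies of an integrable variable $\kappa\ge1$, and $\gamma_n(1-m_n)\to b\in\mathbb R$.

Initially there are $\lfloor x\gamma_n\rfloor$ individuals, with independent residual lifetimes of law $\mu$. Single immigrants arrive at rate $\zeta$, where $x,\zeta\ge0$ and $x+\zeta>0$. Let $Z$ be the population size and $Y_n(t)=Z(nt)/\gamma_n$.

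**Theorem C.** *There is a continuous process $Y$ such that $B(dt)=Y(t)\,dt$ satisfies (2) and (3) with*

$$\begin{aligned}\Psi(g)&=bg(0)+\alpha(1+\alpha)\int_0^\infty\Big(e^{-\int_0^yg}-1+yg(0)\Big)\frac{dy}{y^{2+\alpha}},\\-\log Ee^{-I(g)}&=\zeta\int_0^\infty g+x\alpha\int_0^\infty\Big(1-e^{-\int_0^yg}\Big)\frac{dy}{y^{1+\alpha}}.\end{aligned}\tag{4}$$

*If $E\kappa^2<\infty$, then $Y_n(t)\,dt\Rightarrow Y(t)\,dt$. For any integrable $\kappa$, $Y_n\Rightarrow Y$ in the Skorokhod space $D[0,\infty)$ if and only if*

$$n\gamma_nP(\kappa>\gamma_n)\to0.\tag{5}$$

When $\bar\Lambda(t)\sim Ct^{-1-\alpha}$, condition (5) says that $P(\kappa>k)=o(k^{-1-1/\alpha})$. Thus no fixed number of litter moments suffices for all $\alpha$.

## 3. Proof of Theorem A

List the individuals in order of birth, breaking ties by a fixed rule. If the population is finite, continue the list with dummy individuals having $\sigma_i=\infty$. Births are locally finite because $\mu_n(e_{\beta+1})<1$.

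Let $\mathcal F_i$ be generated by $I_n$ and the first $i$ life histories. Then $\sigma_i$ is $\mathcal F_{i-1}$-measurable, and $(\xi_i,L_i)$ is independent of $\mathcal F_{i-1}$.

### 3.1 Identities and estimates

Let $K_n(T)=\xi_n[0,T]$. For $0\le g\le n$ define

$$A_n=\gamma_n(\delta_0-\mu_n),\qquad R_n(g)=N_nE\Big[\prod_{a\in\xi_n}\Big(1-\frac{g(a)}n\Big)-1+\frac{\xi_n(g)}n\Big],$$

$$Q_n(T)=\gamma_nE\Big[K_n(T)\Big(1\wedge\frac{K_n(T)-1}n\Big)\Big].$$

For $g\in\mathcal D$ and $g_n=n(1-e^{-g/n})$, direct computation and $e^{-x}-1\ge-x$ give

$$\Psi_n(g)=e^{g(0)/n}(A_n+R_n)(g_n),\qquad\Psi_n(g)\ge A_n(g).\tag{6}$$

For $f\in\mathcal C$ let $v_n(t)=-\log Ee^{-B_n^\circ(f^t)}$ and $u_n=n(1-e^{-v_n/n})$. Conditioning on the life of one ancestor gives

$$1-u_n(t)/n=e^{-f(t)/N_n}E\prod_{a\in\xi_n}\big(1-u_n(t-a)/n\big).$$

Equivalently,

$$A_n*u_n(t)+R_n(u_n^t)=N_n\big(e^{f(t)/N_n}-1\big)\big(1-u_n(t)/n\big).\tag{7}$$

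By (M),
$$\pi_n=\gamma_n(1-e_1)e_\beta\,\mu_n+\gamma_n\big(1-\mu_n(e_\beta)\big)\delta_\infty$$
is a positive measure on $[0,\infty]$, with total mass $|\pi_n|=A_n(e_{\beta+1})$. For compactly supported $C^1$ functions $g$,

$$A_n(g)=\int_{[0,\infty]}\frac{g(0)-e^{\beta a}g(a)}{1-e^{-a}}\,\pi_n(da).\tag{8}$$

The integrand extends continuously to $[0,\infty]$. It is bounded by $C_T\|g\|_{C^1}$ when $g$ is supported in $[0,T]$.

The $i$-th partial derivative of $\prod(1-x_j)-1+\sum x_j$ is $1-\prod_{j\ne i}(1-x_j)$. Hence $R_n$ is nonnegative and increasing. Moreover, for $0\le g,\tilde g\le M1_{[0,T]}$ with $1\le M\le n$,

$$|R_n(g)-R_n(\tilde g)|\le M\gamma_nE\Big[\xi_n(|g-\tilde g|)\Big(1\wedge\frac{K_n(T)-1}n\Big)\Big]\le MQ_n(T)\|g-\tilde g\|_\infty .\tag{9}$$

For $0<\varepsilon\le1$ and $\delta<T$ we also have

$$R_n(\varepsilon1_{[0,T]})\ge\tfrac14\varepsilon^2Q_n(T),\qquad Q_n(T)\le Q_n(\delta)+2\gamma_n\mu_n(\delta,T].\tag{10}$$

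The first bound follows by integrating $1-(1-y)^{k-1}\ge\frac12(1\wedge(k-1)y)$. The second holds because $k\mapsto k(1\wedge(k-1)/n)$ has increments in $[0,2]$.

Put $\Theta_n=|\pi_n|+Q_n(1)$. If $|\pi_n|$ and one sequence $R_n(\varepsilon1_{[0,\delta]})$ are bounded, then $\Theta_n$ is bounded by (10). If $\Theta_n$ is bounded, so is $Q_n(T)$ for every finite $T$.

### 3.2 Compactness

**Lemma 1.** *Suppose $\Theta_n$ is bounded. Along a subsequence, $\pi_n$ converges weakly to some $\pi$, and there are a mechanism $\Psi=A+R$ and a measure $\rho\in\mathcal M$ with the following properties. For functions supported in a common compact set,*

- *$A_n(g_n)\to A(g)-\rho(g)$ if $g_n\to g$ in $C^1$;*
- *$R_n(g_n)\to R(g)+\rho(g)$ if $0\le g_n\to g$ uniformly and $g$ is continuous.*

*If $\pi\ne0$, then $A\ne0$. If $\pi=0$, then $d=0$ and $\Pi=0$.*

*Proof.* Extract a weak limit $\pi$. By (8), $A_n$ converges to a distribution $A^*$ of the same form as $A$, with parameters $q^*=\pi\{\infty\}$, $d=\pi\{0\}$ and $\Pi^*$. Here $\Pi^*$ is the vague limit of $\gamma_n\mu_n$ on $(0,\infty)$.

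Let $\mathcal N_n=N_nP(\xi_n/n\in\cdot)$ and $\|\eta\|=\eta(e_{\beta+1})$. Since $\|\eta\|\le\eta[0,1]+\eta(e_\beta1_{(1,\infty)})$, the bound on $\Theta_n$ gives

$$\limsup_n\int_{\|\eta\|>r}\|\eta\|\,d\mathcal N_n<\infty\qquad(r>0).\tag{11}$$

Identify $\eta$ with the finite measure $e_{\beta+1}\eta$ on $[0,\infty]$. The nonzero finite measures on this compact interval form a locally compact space. So we may assume that $\mathcal N_n\to\mathcal N$ vaguely there. Because $\int\eta(e_{\beta+1}1_{(T,\infty)})\,d\mathcal N_n\le Ce^{-T}$ for $T\ge1$, $\mathcal N$-almost every measure has no mass at $\infty$.

Let $r\downarrow0$ along values with $\mathcal N(\|\eta\|\in\{r,1/r\})=0$. By diagonal extraction, we may assume that the limits

$$c_r=\lim_n\frac{N_n}{n^2}E\Big[\binom{K_n(1)}2;\ \|\xi_n/n\|\le r\Big],\qquad\rho_r=\lim_n\int_{\|\eta\|>1/r}\eta\,d\mathcal N_n$$

exist, the second in $\mathcal M$. As $r\downarrow0$ they decrease to limits $c$ and $\rho$.

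Fix a continuous $g\ge0$ supported in $[0,T]$, with $T\ge1$. Write $R_n(g)$ as an integral against $\mathcal N_n$ and split it into three parts.

- On $r<\|\eta\|\le1/r$, the integrand converges uniformly to $G(\eta(g))$. This part converges to the corresponding $\mathcal N$-integral.
- On $\|\eta\|>1/r$, the integrand differs from $\eta(g)$ by at most 1. By (11), this part is $\rho_r(g)+O(r)+o(1)$.
- On $\|\eta\|\le r$, Bonferroni's inequalities show that the integrand is $(1+O(r))\,n^{-2}\sum_{i<j}g(a_i)g(a_j)$, where the $a_i$ are the points of $\xi_n$. Pairs in $[0,T]$ with at least one age above $\delta$ contribute at most $Cr\gamma_n\mu_n(\delta,T]\le C_\delta r$, both here and in $c_r$. For the other pairs, $g(a_i)g(a_j)$ is close to $g(0)^2$. Letting $n\to\infty$, then $r\downarrow0$, then $\delta\downarrow0$, this part tends to $cg(0)^2$.

Thus $R_n(g)\to cg(0)^2+\int G(\eta(g))\,d\mathcal N+\rho(g)$. By (9), this limit is finite and $g$ may be replaced by $g_n$. Finiteness gives the integrability condition on $\mathcal N$.

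Comparing first moments on compact subsets of $(0,\infty)$ gives
$$\int\eta|_{(0,\infty)}\,d\mathcal N+\rho|_{(0,\infty)}\le\Pi^*.$$
In particular $\rho(e_\beta)<\infty$. Therefore $A=A^*+\rho$ has the admissible parameters $q=q^*+\rho(e_\beta)$, $d$ and $\Pi=\Pi^*-\rho|_{(0,\infty)}$.

The Laplace transform of $A$ at $\beta+1$ is $|\pi|+\rho(e_{\beta+1})$, so $\pi\ne0$ implies $A\ne0$. If $\pi=0$, then $d=0$ and $\Pi\le\Pi^*=0$. ∎

### 3.3 The limiting equation

If $d=0$ and $\Pi=0$, then $\mathcal N$ is carried by multiples of $\delta_0$. Hence $\Psi(g)=\psi(g(0))$, where $\psi(0)=0$ and $\psi$ is strictly increasing unless $\Psi\equiv0$. We call this the *local case*. It includes the case $A=0$.

If $A\ne0$, its Laplace transform $\phi$ is such that $\phi(\beta+\cdot)$ is a nonzero Bernstein function. Hence $1/\phi$ is the Laplace transform of some $U\in\mathcal M$, and $U*A=\delta_0$. Since $U\{0\}=1/\phi(\infty)$, an atom of $U$ at zero forces $\Pi(0,1]<\infty$.

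**Lemma 2.** *For a nonzero mechanism, (2) has at most one solution in $\mathcal C$.*

*Proof.* The local case is clear, so let $A\ne0$. Convolution of distributions supported in a half-line is associative. Therefore
$$v(t)=\int\big(f(t-s)-R(v^{t-s})\big)\,U(ds).$$
Since $0\le G'(x)\le1\wedge x$, the functional $R$ is Lipschitz in the supremum norm on bounded sets of functions with a common compact support.

Suppose two solutions $v,\tilde v$ agree up to time $t_0$. For $\delta\le1$, let $D=\max_{[t_0,t_0+\delta]}|v-\tilde v|$. By symmetry assume $D=v(t)-\tilde v(t)$ for some $t$ in this interval. Then $\tilde v^t\le v^t+D1_{(0,\delta]}$, so
$$R(\tilde v^t)-R(v^t)\le D\,\Pi(0,\delta].$$
Treating $s=0$ and $s\in(0,\delta]$ separately gives

$$D\le D\big(U\{0\}\,\Pi(0,\delta]+C\,U(0,\delta]\big),$$

where the first term is absent if $U\{0\}=0$. The bracket tends to zero with $\delta$. So the solutions agree beyond $t_0$, and by continuity they agree everywhere. ∎

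**Lemma 3.** *If the equations of two nonzero mechanisms $\Psi,\tilde\Psi$ have a common solution for each $f\in\mathcal C$, then $\Psi=\tilde\Psi$.*

*Proof.* If both are local, take $f(t)=\psi(t_+)$. Otherwise we may assume $A\ne0$.

Given $g\in\mathcal D$, choose $t$ and a smooth $v_0\in\mathcal C$, vanishing on $(-\infty,1]$, with $v_0^t=g$. Choose a smooth $h\in\mathcal C$ with $h\ge|A*v_0|$, and put $v_1=U*h$.

For $\theta\ge1$, the smooth function $v=v_0+\theta v_1$ satisfies $A*v\ge0$. Hence $f(s):=\Psi(v^s)$ belongs to $\mathcal C$. By Lemma 2, $v$ is the common solution for this $f$. Consequently

$$\Psi(g+\theta v_1^t)=\tilde\Psi(g+\theta v_1^t)\qquad(\theta\ge1).$$

Both sides are holomorphic for $\operatorname{Re}\theta>0$ and continuous as $\theta\downarrow0$. So $\Psi(g)=\tilde\Psi(g)$. ∎

### 3.4 Parts 1 and 2

If $B_n^\circ\Rightarrow B^\circ$, then $v_n$ and $u_n$ converge locally uniformly to
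$$v(t)=-\log Ee^{-B^\circ(f^t)},$$
and $v\in\mathcal C$. This follows from the joint continuity of $(t,\eta)\mapsto\eta(f^t)$.

**Step 1: each of (i), (ii), (iii) implies that $\Theta_n$ is bounded.**

Take $g\in\mathcal D$ with $g(0)=1$ and $g\le e_{\beta+1}$. Under (iii), $\Psi_n(g)\le C$. The same holds under (ii). Indeed, the classical convergence criterion for i.i.d. triangular arrays bounds $N_nE[\Delta_n\wedge1]$ and $N_nE[\Delta_n^2\wedge1]$, and $e^{-x}-1\le-(x\wedge1)+(x^2\wedge1)$ for $x\ge-1$.

By (6), $|\pi_n|\le A_n(g)\le C$. Then (6) and (8) bound $R_n(g_n)$, and (10) bounds $\Theta_n$.

Under (i), the identity $EB_n^\circ(e_{\beta+1})=1/|\pi_n|$ shows that $|\pi_n|$ is bounded, since otherwise $B^\circ=0$. Convolve (7) with a nonnegative test function and use (8). This shows that $\int_JR_n(u_n^t)\,dt$ is bounded for every compact interval $J$.

Choose $f$ and $t_0$ with $v(t_0)>0$. For some $\varepsilon,\delta>0$ and all large $n$, we have $u_n^t\ge\varepsilon1_{[0,\delta]}$ whenever $|t-t_0|\le\delta$. So $R_n(\varepsilon1_{[0,\delta]})$ is bounded, and hence so is $\Theta_n$.

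**Step 2: convergence along a subsequence given by Lemma 1.**

By (6), $\Psi_n\to\Psi$. Thus $Ee^{-\theta S_n(g)}\to e^{\Psi(\theta g)}$ for all $\theta>0$. By uniform integrability, any limit point of $S_n(g)$ in $[-\infty,\infty]$ has this Laplace transform. Since $\Psi(\theta g)\to0$ as $\theta\downarrow0$, the limit point is finite. So $S_n(g)$ converges in law.

If $B_n^\circ\Rightarrow B^\circ$ along a further subsequence, convolve (7) with a test function and apply Lemma 1. The two terms containing $\rho$ cancel, so $v$ solves (2). Taking $f\ne0$ shows that $\Psi\not\equiv0$ and that $B^\circ$ is not a.s. zero.

Conversely, suppose $\Psi\not\equiv0$. We claim that $B_n^\circ$ is tight. If $\pi\ne0$, this follows from the first-moment identity in Step 1.

If $\pi=0$, we are in the local case. Take $g\in\mathcal D$ with $g(0)=1$ and $g\ge1_{[0,T]}$. The number $\tau$ of births in $[0,T]$ is a finite stopping time. For $k\le\tau$ we have $k\le n+\sum_{i\le k}\xi_i(g)$. Hence, for large $n$, the martingale

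$$\exp\Big(-\frac\theta n\sum_{i\le k}(\xi_i(g)-1)\Big)\Big(1+\frac{\Psi_n(\theta g)}{N_n}\Big)^{-k}$$

is bounded by $e^\theta$ up to time $\tau$. Optional stopping gives
$$\liminf_nEe^{-\psi(\theta)B_n^\circ[0,T]/2}\ge e^{-\theta}.$$
Here $\psi(\theta)>0$ and $\theta$ is arbitrarily small, so $B_n^\circ[0,T]$ is tight.

By Lemma 2, $B_n^\circ$ therefore converges along the subsequence.

**Step 3: conclusion.**

Under any of (i)–(iii), Step 1 makes Lemma 1 applicable to every subsequence. The resulting mechanisms are all nonzero and equal. Under (ii) or (iii) this is immediate from Step 2. Under (i) it follows from Step 2 and Lemma 3. Step 2 now yields all three statements, and existence of the solution to (2).

For general founders, independence gives
$$Ee^{-B_n(f^t)}=Ee^{-I_n(v_n^t)}\to Ee^{-I(v^t)}.$$
If $f$ is replaced by $\theta f$ and $\theta\downarrow0$, then $v\downarrow0$. So $B_n$ is tight, and (3) follows.

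### 3.5 Parts 3, 4 and 5

**Part 3.** Injectivity is Lemma 3. To realise a nonzero mechanism (1), modify it as follows:

- restrict $\Pi_0$ to $(\varepsilon,\infty)$ and $\mathcal N$ to $\{\eta(e_\beta)>\varepsilon\}$;
- replace the $d$-term by an atom of mass $d/\varepsilon$ at $\varepsilon$ in $\Pi_0$;
- replace the $c$-term by an atom of mass $2c/\varepsilon^2$ at $\varepsilon\delta_0$ in $\mathcal N$.

The resulting mechanisms $\Psi^\varepsilon$ converge pointwise to $\Psi$. They have the form $\Psi^\varepsilon(g)=\gamma^\varepsilon g(0)-\Phi^\varepsilon(g)$, where

$$\Phi^\varepsilon(g)=g(0)+\Pi_0^\varepsilon(g)+\int(1-e^{-\eta(g)})\,d\mathcal N^\varepsilon,\qquad\gamma^\varepsilon=1+q+\Pi_0^\varepsilon(e_\beta)+\int\eta(e_\beta)\,d\mathcal N^\varepsilon<\infty .$$

Put $N_n=n\gamma^\varepsilon$. Let $\eta_n$ be an infinitely divisible random measure with Laplace exponent $\Phi^\varepsilon/N_n$. Given $\eta_n$, let $\xi_n$ be a Poisson process of intensity $n\eta_n$, shifted to the right by $1/n$. Then (M) holds, and

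$$N_n\log Ee^{-\Delta_n(g)}=\gamma^\varepsilon g(0)-\Phi^\varepsilon\big(n(1-e^{-g(\cdot+1/n)/n})\big)=\Psi^\varepsilon(g)+O_g(\gamma^\varepsilon/n).$$

Letting $\varepsilon=\varepsilon_n\to0$ slowly enough gives (iii).

**Part 4.** The ratio $\Theta_n/\gamma_n$ does not depend on $N_n$ and lies in $(0,1+e^\beta]$. Choose $N_n$ so that $\Theta_n=1$. Then $N_n\to\infty$ and Lemma 1 applies.

If $\pi\ne0$, then $A\ne0$. If $\pi=0$, then $Q_n(1)\to1$, and (10) gives $\Psi(g)=\lim R_n(g)>0$ for $g\ge1_{[0,1]}$. In both cases (iii) holds along the subsequence.

**Part 5.** Let $g\ge0$ be continuous with compact support. Then $z_n^{-1}\int gZ_n$ is the sum of the variables
$$z_n^{-1}\int_{\sigma_i}^{\sigma_i+L_i}g\ \in[0,C/z_n].$$
The compensator of this sum is $(\chi_n*B_n)(g)$. The predictable variation of the difference is at most $C/z_n$ times the compensator. By Lenglart's inequality, if either the sum or its compensator is tight, then both are, and their difference tends to zero in probability. Convolution is continuous on $\mathcal M\times\mathcal M$, so the direct assertion follows.

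For the converse, choose $N_n$ and a subsequence by part 4. Then $\chi_n*B_n^\circ$ is tight, and
$$(\chi_n*B_n^\circ)[0,T+T']\ge\chi_n[0,T]\,B_n^\circ[0,T'].$$
Since $B^\circ$ is not a.s. zero, $\chi_n$ is vaguely bounded. Extract a limit $\chi$ and apply the direct assertion. ∎

## 4. Proof of Theorem B

The key observation is that reproduction noise has light *lower* tails without any extra moments. This gives a one-sided modulus of continuity. A Tauberian argument then upgrades Theorem A to pointwise convergence.

**Step 0: the integrated limit.** By (B2),
$$\gamma_n(\mu_n(e_\lambda)-1)=\gamma_n(m_n-1)-\lambda\bar a+o(1),$$
so (M) holds. Conditions (B1), (10) with $T=\infty$, and $\gamma_n=O(n)$ give

$$\gamma_nE\big[K_n(1\wedge K_n/n)\big]\le C.\tag{12}$$

Also $\gamma_n\mu_n(\delta,\infty)\to0$ for every $\delta>0$, by (B2). With $g_n$ as in (6), the first inequality of (9), with $T=\infty$, gives $R_n(g_n)-R_n(g_n(0)\mathbf 1)\to0$. Furthermore $\gamma_n\mu_n(g_n-g_n(0))\to\bar ag'(0)$. Hence
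$$\Psi_n(g)\to\psi(g(0))-\bar ag'(0).$$

Equation (2) becomes $\bar av'+\psi(v)=f$. The standard Laplace formula for CBI occupation times (see Li, *Measure-Valued Branching Markov Processes*) is
$$E\exp\Big(-\bar a^{-1}\int_0^tf(t-s)X_s\,ds\Big)=Ee^{-I(v^t)}.$$
Thus Theorem A gives

$$B_n\Rightarrow\bar a^{-1}X_t\,dt.\tag{13}$$

We shall use the following bounds, valid for $0\le V\le K_n/n$ and $\theta>0$:

$$Ee^{-\theta(V-EV)}\le e^{EG(\theta V)},\qquad G(\theta V)\le(\theta+\theta^2)\,V\,(1\wedge K_n/n).\tag{14}$$

Fix a time horizon $T$.

**Step 1: births in short windows.** We show that
$$M_n=\sup_{t\le T}\frac1n\#\{i:t-1/\gamma_n<\sigma_i\le t\}$$
is tight.

Choose $a_0,p>0$ with $\tilde\mu_n(a_0,\infty)\ge2p$ for large $n$. Let $V_i=\xi_i(a_0/\gamma_n,\infty)/n$, and divide the indices into consecutive blocks of length $n$. By (12) and (14) with $\theta=\sqrt{\gamma_n}$, a given block has $\sum V_i<p$ with probability at most $Ce^{-p\sqrt{\gamma_n}}$. By (13), only $O_P(\gamma_n)$ blocks are born by time $T$. So with probability tending to one, all of them have $\sum V_i\ge p$.

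On this event, suppose at least $kn$ individuals are born in $(t-a_0/\gamma_n,t]$. They include $k-1$ complete blocks, so they have at least $(k-1)pn$ children born after time $t$.

On the other hand, the number of children born after $t$ to mothers born by $t$ is exactly
$$nI_n[0,t]+\sum_{\sigma_i\le t}(K_i-1).$$
Its supremum over $t\le T$ is $O_P(n)$. Indeed, the sum has $O_P(N_n)$ terms and $N_n|m_n-1|=O(n)$. By (12), the centred parts with $K_i\le n$ and with $K_i>n$ are controlled in $L^2$ and $L^1$ respectively. Hence $M_n$ is tight.

For a constant $M$, call $i$ *kept* if $\sigma_i\le T$ and
$$\#\{j\le i:\sigma_j>\sigma_i-1/\gamma_n\}\le Mn.$$
This condition is predictable. Each half-open window of length $1/\gamma_n$ contains at most $Mn$ kept births. On $\{M_n\le M\}$, all births up to time $T$ are kept.

**Step 2: a one-sided modulus.** Define
$$H_n(t)=\frac1n\sum_{\sigma_i\le t}\mu_n(t-\sigma_i,\infty).$$
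Counting each non-founder as a child of its mother gives, for $J=(s,t]$,

$$H_n(t)-H_n(s)=I_n(J)+\gamma_n(m_n-1)B_n(J)+\frac1n\sum_i(\xi_i-\mu_n)(J-\sigma_i).\tag{15}$$

Let $D(J)$ be the last term, with the sum restricted to kept indices. Suppose $|J|\le1$ and put $h=|J|\vee\gamma_n^{-1}$. Any fixed point measure $\xi$ with $K$ points satisfies
$$\sum_{i\text{ kept}}\xi(J-\sigma_i)\le2KMN_nh.$$
Apply (14) conditionally on $\mathcal F_{i-1}$ and use (12). The resulting exponential supermartingale gives
$$Ee^{-\theta D(J)}\le\exp\big(CMh(\theta+\theta^2)\big).$$
Taking $\theta=h^{-1/2}$ yields

$$P\big(D(J)<-h^{1/4}\big)\le C_M\exp(-h^{-1/4}).\tag{16}$$

Let $\mathbb G_n=2^{-k_n}\mathbb Z$, with $2^{-k_n}\asymp\gamma_n^{-2}$. Sum (16) over the dyadic intervals in $[0,T]$ of levels $k_0,\dots,k_n$. The sum tends to zero as $n\to\infty$ and then $k_0\to\infty$.

An interval with endpoints in $\mathbb G_n$ and length at most $2^{-k_0}$ is a disjoint union of at most two dyadic intervals from each of these levels. Outside the exceptional event, every such interval therefore satisfies
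$$D(J)\ge-C2^{-k_0/4}-C\gamma_n^{-1/4}\log\gamma_n.$$

In (15), $I_n(J)\ge0$ and $B_n(J)\le2M_nh$. Put
$$\omega_n(\delta)=\max\{H_n(s)-H_n(t):s,t\in\mathbb G_n,\ s\le t\le(s+\delta)\wedge T\}.$$
Since $H_n\ge0$ and $H_n$ vanishes at negative times, we have proved

$$\lim_{\delta\downarrow0}\limsup_nP(\omega_n(\delta)>\varepsilon)=0\qquad(\varepsilon>0).\tag{17}$$

**Step 3: averaging the lifetimes.** Let
$$\bar Z_n(t)=\sum_{\sigma_i\le t}\bar\Lambda_n(t-\sigma_i),\qquad\bar\Lambda_n(a)=P(L_n>a).$$
Restricted to kept indices, $Z_n(t)-\bar Z_n(t)$ is a martingale sum with increments bounded by 1. Its predictable variation is at most $Mn(1+E\gamma_nL_n)$.

We use the Bennett–Freedman inequality. A martingale started at zero, with jumps bounded by $j$ and predictable variation at most $V$, exceeds $y$ in absolute value with probability at most

$$2\min\Big\{\exp\Big(-\frac{y^2}{2(V+jy)}\Big),\ \Big(\frac{eV}{jy}\Big)^{y/j}\Big\}.\tag{18}$$

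The grid has $O(n^2)$ points in $[0,T]$. Therefore

$$\max_{t\in\mathbb G_n\cap[0,T]}|Z_n(t)-\bar Z_n(t)|/n\to0\quad\text{in probability}.\tag{19}$$

**Step 4: the Tauberian argument.** Apply Skorokhod's representation theorem, along a subsequence, jointly to $B_n$, $M_n$, the variables $\omega_n(1/k)\wedge1$, and the maximum in (19), for all integer $T$ and $k$. We may then assume that almost surely:

- (13) and (19) hold pathwise;
- $M_n$ is bounded;
- $\lim_{\delta\downarrow0}\limsup_n\omega_n(\delta)=0$.

The rest of the argument is deterministic.

The measures $\gamma_n\mu_n(t,\infty)\,dt$ converge to $\bar a\delta_0$, so $H_n(t)\,dt\to X_t\,dt$. Let $H_n^\flat(t)$ be the value of $H_n$ at the last grid point not exceeding $t$. The total variation of $H_n$ on a window of length $1/\gamma_n$ is at most $2m_nM_n$. Hence the average of $|H_n-H_n^\flat|$ over any such window is $O(1/\gamma_n)$.

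Let $t<T$ be a continuity point of $X$, and let $t_n\to t$. For small $\delta$ and large $n$,

$$\frac1\delta\int_{t_n-\delta}^{t_n}H_n^\flat-\omega_n(2\delta)\le H_n^\flat(t_n)\le\frac1\delta\int_{t_n}^{t_n+\delta}H_n^\flat+\omega_n(2\delta).$$

Thus $H_n^\flat(t_n)\to X_t$. This holds for every sequence tending to $t$, so

$$H_n(t_n+s/\gamma_n)\to X_t\quad\text{in }L^1_{\rm loc}(ds).\tag{20}$$

Now consider the births near $t_n$ on the microscopic scale:
$$\nu_n=\frac1n\sum_{\sigma_i\le T}\delta_{\gamma_n(\sigma_i-t_n)}.$$
These measures are uniformly bounded on unit intervals. Let $\nu$ be a vague limit point.

By Scheffé's lemma, the tail functions of $\tilde\mu_n$ converge in $L^1$ to $\bar\mu(s)=\mu(s,\infty)1_{s\ge0}$. So (20) implies
$$\bar\mu*(\varphi*\nu)=X_t\int\varphi\qquad\text{for every }\varphi\in C_c^\infty(\mathbb R).$$
Differentiating gives $\varphi*\nu=\mu*(\varphi*\nu)$.

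The Choquet–Deny theorem states that a bounded continuous solution of $F=\mu*F$ is constant when $\mu$ is nonlattice. Therefore $\nu(ds)=\bar a^{-1}X_t\,ds$, and the whole sequence $\nu_n$ converges to this measure. It follows that

$$\frac{\bar Z_n(t_n)}n=\int_{(-\infty,0]}P(\gamma_nL_n>-s)\,\nu_n(ds)\to\frac{\ell X_t}{\bar a}.$$

On compact intervals this uses that the integrands are bounded and monotone and that $\nu$ has no atoms. The tails are uniformly small by (B3) and the bound on $M_n$.

Finally, let $t_n^-\le t_n<t_n^+$ be the adjacent grid points. There are $o(n)$ births between them, since $\nu$ has no atoms. Hence
$$Z_n(t_n^+)-o(n)\le Z_n(t_n)\le Z_n(t_n^-)+o(n).$$
Apply the preceding limit and (19) at $t_n^\pm$. ∎

## 5. Proof of Theorem C

The function $w$ is nondecreasing and regularly varying with index $\alpha$, and $w(0)=1$. We use Karamata's theorem and Potter's bounds throughout.

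### 5.1 Kernel estimates

Let
$$U=\sum_{k\ge0}m_n^k\mu^{*k}=\delta_0+r(t)\,dt,\qquad r=m_n\bar\Lambda*U,\qquad W(t)=U[0,t].$$
All these functions vanish at negative times. Write $\nabla_hF(t)=F(t)-F(t-h)$ and $F_y=\nabla_yW$.

**Lemma 4.** *Fix $T$. There are $C,c_0>0$ such that, for large $n$, all $h\ge0$ and all $t\le Tn$,*

$$\nabla_hW(t)\le Cw(h),\qquad\int|\nabla_hF_y(t)|^2\mu(dy)\le Cw(h),\qquad\int_0^{Tn}E|\nabla_hF_L(s)|^2ds\le Cw(h),\tag{21}$$

$$r(t)\le C,\qquad\int_0^{Tn}r\le C\gamma_n,\qquad\int_0^{Tn}r^2\le C\gamma_n^{1-c_0}.\tag{22}$$

*Proof.* Hats denote Laplace transforms. For $\operatorname{Re}z\ge0$, $z\neq0$ and $s=1\vee|z|^{-1}$, monotonicity of $\bar\Lambda$ gives

$$\operatorname{Re}(1-\hat\mu(z))\ge s\bar\Lambda(s)\int_0^1(1-\operatorname{Re}e^{-zsu})\,du\ge\frac{c_1}{w(1/|z|)}.$$

The integral is bounded below because $|zs|\ge1$.

Take $z=\beta/n+i\theta$, with $\beta\ge1$ fixed and large. Since $|1-m_n|\le C/w(n)$ and $w(n/\beta)\sim\beta^{-\alpha}w(n)$, the same lower bound holds for $\operatorname{Re}(1-m_n\hat\mu(z))$, with a smaller constant. In particular, (M) holds once time is divided by $n$. Using $|\hat\mu(z)|\le1\wedge2/|z|$, we obtain

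$$|\hat U(z)|\le Cw(1/|z|),\qquad|\hat r(z)|\le C(1\wedge|z|^{-1})\,w(1/|z|).$$

Karamata's theorem also gives

$$E(1\wedge L|z|)^2\le\frac{C(1\wedge|z|)}{w(1/|z|)},\qquad\int(1\wedge y|z|)^2\mu(dy)\le\frac C{w(1/|z|)}.$$

For $p\in\{\frac12,1\}$ we have

$$J_p(h):=\int_{\mathbb R}\frac{1\wedge h|z|}{|z|}\,(1\wedge|z|^{-1})\,w(1/|z|)^p\,d\theta\le Cw(h)^p.$$

To see this, we may assume $h\ge1$. The integrand decreases in $|z|$, so replace $|z|$ by $|\theta|$. Then split the integral at $1/h$ and $1$, and use $0<p\alpha<1$.

The operator $\nabla_h$ multiplies transforms by $1-e^{-zh}$, whose modulus is at most $2(1\wedge h|z|)$. Fourier inversion applies to $W-1_{[0,\infty)}$, whose transform $\hat r(z)/z$ is integrable. The three quantities in (21) are then bounded respectively by

- $1+CJ_1(h)$, by inversion;
- $(1+CJ_{1/2}(h))^2$, by inversion and Minkowski's inequality;
- $CJ_1(h)$, by Plancherel's theorem applied to $(1-e^{-zh})(1-e^{-zL})\hat U(z)/z$.

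This proves (21). Its first bound shows that $U$ is bounded on unit intervals up to time $Tn$, and that $W(Tn)\le C\gamma_n$. Since $\bar\Lambda$ is monotone and integrable, the first two bounds in (22) follow.

For the last bound, choose $1<p<\min(2,1/\alpha)$. Since $w(1/|z|)\le\gamma_n$, Plancherel's theorem gives
$$\int_0^{Tn}r^2\le C+C\gamma_n^{2-p}\int_0^1w(1/\theta)^p\,d\theta\le C\gamma_n^{2-p}.\qquad∎$$

### 5.2 The integrated limit

Assume $E\kappa^2<\infty$. Divide ages by $n$ and take $N_n=n\gamma_n$. For $g\in\mathcal D$, put $\tilde g_n=n\lambda_nE[1-e^{-\kappa g/n}]$. Then $\tilde g_n\to g$ in $C^1$, and $\tilde g_n(0)=m_ng(0)+O(1/n)$. Conditioning on $L$ gives

$$e^{-g(0)/n}\Psi_n(g)=N_nE\Big[e^{-\int_0^{L/n}\tilde g_n}-1+\frac Ln\tilde g_n(0)\Big]+\gamma_n(1-m_n)g(0)+O(\gamma_n/n).$$

As a function of $y=L/n$, the integrand is uniformly $O(y\wedge y^2)$. Also $N_nP(L>ny)\to\alpha y^{-1-\alpha}$ and $\gamma_n/n\to0$. By Karamata's theorem, $\Psi_n$ converges to the $\Psi$ in (4).

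Take as founders the immigrants and the children of the initial individuals. The same conditioning, with $\gamma_n\mu(ny,\infty)\to y^{-\alpha}$, gives $I_n\Rightarrow I$ as in (4). The initial individuals themselves contribute at most $x\int_0^T\mu(nt,\infty)\,dt\to0$ to $E\int_0^TY_n$.

With $z_n=\gamma_n$, we have $\chi_n(dt)=n\bar\Lambda(nt)\,dt\to\delta_0$. Theorem A therefore gives $Y_n(t)\,dt\Rightarrow B$.

### 5.3 Tightness under (5)

By regular variation, (5) implies
$$n\gamma_nP(\kappa>\delta\gamma_n)\to0\quad\text{for every }\delta>0,$$
and $E\kappa^p<\infty$ for every $p<1+1/\alpha$. In particular $E\kappa^2<\infty$. Fix $p\in(1/\alpha,1+1/\alpha)$.

Work in unscaled time, with the filtration that reveals each lifetime at birth. Let $y_j$ be the initial residual lifetimes, and let $(\sigma_i,L_i)$ describe all later arrivals. The arrival martingale is
$$\mathsf M(ds)=\sum_i\delta_{\sigma_i}(ds)-(m_nZ(s)+\zeta)\,ds.$$
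Pathwise,

$$Z-m_n\mu*Z=\sum_j1_{[0,y_j)}+\sum_i(1_{[0,L_i)}-\bar\Lambda)(\cdot-\sigma_i)+\zeta\mu[0,\cdot]+\bar\Lambda*\mathsf M .$$

For $M>1\vee x$, let $\tau=Tn\wedge\inf\{t:Z(t)>M\gamma_n\}$. Convolving the last identity with $U$ gives, for $t\le\tau$,

$$Z(t)=\Gamma(t)+\frac1{m_n}\int_0^\tau r(t-s)\,\mathsf M(ds),\tag{23}$$

where, for all $t\in[0,Tn]$,

$$\Gamma(t)=\sum_jF_{y_j}(t)+\sum_{\sigma_i\le\tau}(F_{L_i}-EF_L)(t-\sigma_i)+\frac\zeta{m_n}(W(t)-1).$$

Below, the constants $C$ do not depend on $M$.

**The main term.** We use the Burkholder–Rosenthal inequality for martingales $V$:
$$E|V|^{2p}\le C_pE\Big[\langle V\rangle^p+\sum|\text{jumps of }V|^{2p}\Big].$$
Let $0\le t-h\le t\le Tn$. By (21), $|\nabla_hF_y|\le Cw(h)$ up to time $Tn$.

The first sum in $\Gamma$ has mean $\lfloor x\gamma_n\rfloor\big(m_n^{-1}+(1-m_n^{-1})W(t)\big)$. The increment of this mean is $O(w(h))$, as is the increment of the last term of $\Gamma$. The centred increment of the first sum has variance at most $C\gamma_nw(h)$, by (21).

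The increment of the second sum is the terminal value of a martingale, with one centred jump for each litter or immigrant. These arrive at rate at most $CM\gamma_n$. By the Marcinkiewicz–Zygmund inequality, a jump at time $s$ has $2p$-th moment at most
$$C\,E[\kappa^p]\,E|\nabla_hF_L(t-s)|^{2p}.$$
Its variance is at most $CE|\nabla_hF_L(t-s)|^2$. Thus (21) and $w(h)\le C\gamma_n$ give

$$E|\nabla_h\Gamma(t)|^{2p}\le C(M\gamma_nw(h))^p+CM\gamma_nw(h)^{2p-1}\le C(M\gamma_nw(h))^p.$$

Choose $\varepsilon\in(0,1)$ with $(1+\varepsilon)^2<\alpha p$. Potter's bounds yield

$$E|\nabla_h\Gamma(t)/\gamma_n|^{2p}\le CM^p(h/n)^{1+\varepsilon}\qquad(h\ge n^{-\varepsilon}).$$

Let $\mathbb G=n^{-\varepsilon}\mathbb Z\cap[0,Tn]$. Interpolate $\Gamma/\gamma_n$ linearly along $\mathbb G$ and divide time by $n$. By Kolmogorov's criterion, the resulting continuous processes are tight, and

$$E\max_{\mathbb G}|\Gamma/\gamma_n|^{2p}\le CM^p.\tag{24}$$

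**The litter term.** Consider the functions $k=r(t-\cdot)$ for $t\in\mathbb G$, together with the indicators of the grid cells. There are $O(n^2)$ of them. By (22), each satisfies, on $[0,Tn]$,
$$0\le k\le C,\qquad\int k\le C\gamma_n,\qquad\int k^2\le C\gamma_n^{1-c_0}.$$
We claim that

$$\max_k\Big|\int_0^\tau k\,d\mathsf M\Big|=o_P(\gamma_n).\tag{25}$$

Fix $a>0$. The compensated contribution of immigrants and of litters of size at most $\delta\gamma_n$ has jumps at most $C\delta\gamma_n$. Its predictable variation is at most $CM\gamma_n^{2-c_0}$. By (18), it exceeds $a\gamma_n$ in absolute value with probability at most
$$2\Big(\frac{CM}{a\delta\,\gamma_n^{c_0}}\Big)^{a/(C\delta)}.$$
For small fixed $\delta$ this is $O(n^{-3})$, so a union bound applies.

A larger litter occurs by time $\tau$ with probability at most $CMn\gamma_nP(\kappa>\delta\gamma_n)$, which tends to zero. The compensator of the larger litters contributes at most
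$$CM\gamma_n^2E[\kappa;\kappa>\delta\gamma_n]=o(\gamma_n).$$
This proves (25).

**Conclusion.** By (23) and (25), $Z=\Gamma+o_P(\gamma_n)$ uniformly at grid points up to time $\tau$. By (25) for the cell indicators, the largest number of arrivals in one cell up to time $\tau$ is $o_P(\gamma_n)$.

Since $Z$ increases only through arrivals, $Z(\tau)\le\max_{\mathbb G}\Gamma+o_P(\gamma_n)$. By (24),
$$\limsup_nP\Big(\sup_{t\le Tn}Z(t)>M\gamma_n\Big)\le CM^{-p}.$$
Outside this event, adjacent grid points $t^-\le t\le t^+$ satisfy, uniformly,
$$Z(t^+)-o_P(\gamma_n)\le Z(t)\le Z(t^-)+o_P(\gamma_n).$$
Letting $M\to\infty$ shows that $Y_n$ is tight and that all its limit points are continuous.

By Section 5.2, every limit point is a continuous density of $B$, which determines its law. So $Y_n\Rightarrow Y$. The choice $\kappa\equiv1$ satisfies (5), and this proves the existence of $Y$.

### 5.4 Necessity of (5)

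Suppose $Y_n\Rightarrow Y$ in $D[0,\infty)$. Since $x+\zeta>0$, formula (3) shows that $E\int_0^TY>0$ for some $T$.

Let $\sigma$ be the time of the first litter larger than $\gamma_n$. Such a litter makes $Y_n$ jump by more than 1. Since $Y$ is continuous, $P(\sigma\le Tn)\to0$. The compensation formula gives

$$P(\sigma\le Tn)=\lambda_nP(\kappa>\gamma_n)\,E\int_0^{\sigma\wedge Tn}Z(s)\,ds\ \ge\ \lambda_n\,n\gamma_nP(\kappa>\gamma_n)\,E\Big[\int_0^TY_n;\ \sigma>Tn\Big].$$

By Fatou's lemma the last expectation has a positive lower limit, and $\lambda_n\to1/E\kappa>0$. Hence (5) holds. ∎
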